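\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{remarque}{Remark}
\newtheorem*{question}{Question}

\def\R{{\mathbb R}}
\def\A{{\mathcal A}}

\begin{document}

\title[The classification of braid-like isotopy]{Artin's theorem for arbitrary link diagrams:\\ the classification of braid-like isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a complete invariant of oriented link diagrams up to braid-like isotopy. It is the spatial graph formed by the link and one vertical line through each extremal Seifert region. For closed braids, this is Artin's theorem. It follows that braid-like isotopy is decidable. The proof shows more generally that two taut diagrams on a surface represent the same link in the thickened surface only if they are related by braid-like moves.
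\end{abstract}

\maketitle

\section{Introduction}

Some Reidemeister moves of oriented diagrams can be drawn with all their strands running upwards. These are the move of type $II$ with parallel strands and the six moves of type $III$ whose triangle is not cyclically oriented.

\begin{defi}
These moves are called \emph{braid-like}. Two diagrams are \emph{braid-like isotopic} if they are related by braid-like moves and isotopies of the surface on which they are drawn.
\end{defi}

For closed braids this relation is understood. By a theorem of Artin \cite{Artin} (see \cite{Morton} for a proof), two closed braids which are isotopic in the complement of their axis are closures of conjugate braids, and hence are braid-like isotopic.

For general diagrams, the relation was introduced by Audoux and Fiedler \cite{AF} and studied further in \cite{Audoux}. They refined the Jones polynomial and Khovanov homology to braid-like invariants, and they pointed out that no classification was available, even for diagrams of the trivial knot. The same relation governs the triply graded homology of Khovanov and Rozansky \cite{KR}. This homology can be defined for any diagram and is preserved by braid-like moves, but Abel \cite{Abel} showed that it can change under the remaining move of type $II$; see also \cite{BM}. The dependencies between the oriented moves were studied by Polyak \cite{Polyak}. To our knowledge, none of this work gives a complete invariant, or an algorithm for comparing two diagrams.

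In this paper we solve the classification problem, in the sense in which Artin's theorem solves it for closed braids. We show that every diagram has an \emph{axis}, which is a graph with two vertices. Two diagrams are braid-like isotopic if and only if the corresponding unions of link and axis are isotopic.

The proof for closed braids compares two fibres of a fibration over the circle, and this has no direct analogue here. The Seifert circles of a general diagram are level curves of a function with saddle points. These saddles have no preferred position: a braid-like move can bring two of them into the same face, and another move can then separate them in a different way. Our theorem says that the saddles may be forgotten. Only the maxima and minima matter.

We replace the fibre by a system of discs which the link crosses in only one direction. The discs cut the link into tangles with at most one saddle each. The main step is to show that this class of tangles is stable under further cutting, so that any two systems of discs have a common refinement. We use Waldhausen's description of incompressible surfaces in a product \cite{Waldhausen}, and the idea of decomposing along discs into products comes from Gabai's theory of sutured manifolds \cite{Gabai}.

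Audoux and Fiedler also ask whether their refined polynomial characterises the trivial knot. We do not settle that question.

\section{Main results}

All links and diagrams are oriented and non-empty. Let $D$ be a diagram on a compact connected oriented surface $\Sigma$, and let $L(D)\subset\Sigma\times[0,1]$ be the link it represents. Smoothing all crossings according to the orientation gives the Seifert circles. We record each crossing by a short arc, called a \emph{rung}, which joins the left side of one smoothed strand to the right side of the other.

\begin{defi}
A \emph{region} of $D$ is a component of the complement of the Seifert circles. It is \emph{extremal} if it lies to the left of all the Seifert circles bounding it, or to the right of all of them.
\end{defi}

An extremal region contains no rung, so it is a face of the diagram. For instance, every disc bounded by an innermost Seifert circle is extremal.

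Now let $D$ be a diagram in $\R^2=S^2\setminus\{\infty\}$, and regard $S^3$ as the suspension of $S^2$.

\begin{defi}
Let $P(D)\subset S^2$ consist of $\infty$ together with one point in each extremal region which does not contain $\infty$. The \emph{axis} $\Theta(D)\subset S^3$ is the suspension of $P(D)$, and we put
$$\Gamma(D)=L(D)\cup\Theta(D).$$
\end{defi}

Thus $\Theta(D)$ has an upper and a lower vertex, joined by one edge for each point of $P(D)$. Isotopies between such graphs are required to respect the orientation of the link, the upper vertex and the edge through $\infty$.

\begin{theo}\label{Th1}
Two diagrams $D$ and $D'$ in the plane are braid-like isotopic if and only if the spatial graphs $\Gamma(D)$ and $\Gamma(D')$ are isotopic.
\end{theo}

\begin{remarque}
A closed braid has exactly two extremal regions, and $\Theta(D)$ is then its usual axis. So Theorem \ref{Th1} contains Artin's theorem.
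\end{remarque}

\begin{coro}\label{decide}
There is an algorithm which decides whether two diagrams are braid-like isotopic.
\end{coro}

Theorem \ref{Th1} is deduced from a result about links in thickened surfaces. Suppose that $\partial\Sigma\neq\emptyset$.

\begin{defi}
A diagram on $\Sigma$ is \emph{taut} if its algebraic intersection number with every closed curve is zero, and every extremal region meets $\partial\Sigma$.
\end{defi}

The first condition is automatic when $\Sigma$ is planar.

\begin{theo}\label{Th2}
Two taut diagrams on $\Sigma$ represent isotopic links in $\Sigma\times[0,1]$ if and only if they are braid-like isotopic on $\Sigma$.
\end{theo}

The diagrams are not assumed to have the same Seifert circles. That is part of the conclusion, and it gives an analogue of Tait's writhe conjecture.

\begin{coro}\label{tait}
The writhe of a taut diagram, and the isotopy class of its oriented Seifert circles, depend only on the link in $\Sigma\times[0,1]$. If $\Sigma\subset\R^2$, the same holds for every braid-like invariant, in particular for the bracket and the homology of \cite{AF}.
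\end{coro}

For the trivial knot, Theorem \ref{Th1} says that a braid-like class is determined by the position of the knot in the complement of its axis. This cannot be reduced to the Seifert circles and the writhe, since Morton \cite{Morton} found infinitely many conjugacy classes of $4$--braids with unknotted closure. Audoux and Fiedler asked whether those two data determine at least their bracket $\langle\,.\,\rangle_{br}$. They do not.

\begin{prop}\label{example}
The closures of $\sigma_1\sigma_2\sigma_3^{-1}$ and $\sigma_1\sigma_2^{-1}\sigma_3$ are trivial knots with the same oriented Seifert circles and the same writhe, but with different brackets $\langle\,.\,\rangle_{br}$.
\end{prop}

\begin{question}
Does Theorem \ref{Th2} remain true without the condition on intersection numbers, and in particular on closed surfaces?
\end{question}

\begin{question}
For a fixed number of Seifert circles, can braid-like isotopy be decided in polynomial time?
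\end{question}

\section{Proof of theorem \ref{Th2}}

Braid-like isotopic diagrams clearly represent isotopic links, so we only have to prove the converse.

We say that an arc transverse to a diagram, or a disc transverse to a tangle, is \emph{monotone} if all its intersection points have the same sign. It is allowed to have none. We use freely that two words for the same braid are related by braid-like moves. We also use Alexander's trick: a homeomorphism of a disc or a ball which is the identity on the boundary is isotopic to the identity relative to the boundary.

\subsection{Cutting a taut diagram}

\begin{defi}
A tangle diagram in a disc $Q$ is \emph{elementary} if it has no closed Seifert circle and $\partial Q$ can be divided into four consecutive intervals $I_1,O_1,I_2,O_2$, with all incoming endpoints in $I_1\cup I_2$ and all outgoing endpoints in $O_1\cup O_2$.
\end{defi}

Some of the intervals may contain no endpoint. We call their four common ends the \emph{corners} of $Q$.

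\begin{lemme}\label{walls}
Let $D$ be a taut diagram on $\Sigma$. There is a finite system $\A$ of disjoint properly embedded monotone arcs which cuts $\Sigma$ into discs, in each of which $D$ is elementary.
\end{lemme}

\begin{proof}
Add to $D$, temporarily, a circle parallel to each component of $\partial\Sigma$. Orient these circles so that the former extremal regions cease to be extremal. This is possible because each of them meets $\partial\Sigma$. The only extremal regions are now the collars of the boundary components.

By the condition on intersection numbers, the regions can be numbered by integers so that the number increases by one when a Seifert circle is crossed from right to left. Cut a region which is not a collar along its rungs. Each piece meets both a circle leading to a lower region and a circle leading to a higher one. It therefore carries a Morse function without local extrema, whose gradient enters through the former circles, leaves through the latter, and is tangent to the rungs.

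These gradients fit together into a gradient-like vector field on $\Sigma$. It is transverse to $\partial\Sigma$, it crosses all Seifert circles from right to left, the rungs are segments of flow lines, and its only zeros are saddles. After a small perturbation near the saddles, no separatrix runs along a rung or into a second saddle. All separatrices then end on $\partial\Sigma$.

The four separatrices of a saddle form a cross. Choose disjoint thin neighbourhoods of these crosses, each bounded by four flow lines and four arcs of $\partial\Sigma$, and let $\A$ consist of these flow lines. If there is no saddle, then $\Sigma$ is an annulus, and we let $\A$ be one flow line which avoids the rungs. The arcs of $\A$ are monotone, and they cut $\Sigma$ into the chosen neighbourhoods and some rectangles. The diagram alternately enters and leaves a neighbourhood through its four flow lines. It enters a rectangle through one side and leaves through the opposite side.

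Now erase the added circles. None of the discs contains a closed Seifert circle, because an innermost one would bound an extremal region disjoint from $\partial\Sigma$.
\end{proof}

We call the discs $\alpha\times[0,1]$, for $\alpha\in\A$, the \emph{walls}. The balls into which they cut $\Sigma\times[0,1]$ are the \emph{cells}.

\subsection{Elementary tangles}

An elementary diagram $T$ without crossings consists of four \emph{families} of parallel arcs, one around each corner. Given a braid for each of the four intervals, we write $b$ for this quadruple and $bT$ for the diagram obtained by attaching the braids to $T$ along the intervals.

\begin{lemme}\label{normal}
Every elementary diagram is isotopic to one of the form $bT$.
\end{lemme}

\begin{proof}
Each Seifert arc joins two adjacent intervals, so the Seifert arcs form four families. Their complement consists of strips between consecutive arcs of a family, discs at the corners, and one central region. The discs at the corners contain no rungs. A rung in the central region joins the innermost arcs of two adjacent families, since this region lies on the same side of two opposite families. Such a rung is parallel to the interval shared by the two families.

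Choose a point of the central region which is not separated from any corner of that region by the rungs. Join it to the four corners of $Q$ by paths which avoid the rungs and cross each Seifert arc of the corresponding family once. This can be done one strip at a time, because the rungs cut a strip into rectangles which touch both of its sides.

The paths cut $Q$ into four triangles. In each triangle the Seifert arcs are parallel and coherently oriented, and the rungs join consecutive arcs. Working from left to right, we can make the arcs vertical and the rungs horizontal. So each triangle contains a braid diagram.
\end{proof}

Let $L$ be a tangle in $B=Q\times[0,1]$ with endpoints in $\partial Q\times(0,1)$. We call $L$ \emph{elementary} if it has an elementary diagram once its endpoints have been moved vertically to the middle level. Attaching a braid along an interval whose endpoints are all incoming, or all outgoing, does not affect this property.

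We need a description of elementary tangles which does not mention diagrams. Suppose that $\partial Q$ is divided as above, and split $\partial B$ into the two discs
$$R_-=\big(Q\times\{0\}\big)\cup\big((I_1\cup I_2)\times[0,1]\big),\qquad
R_+=\big(Q\times\{1\}\big)\cup\big((O_1\cup O_2)\times[0,1]\big).$$
The tangle enters through $R_-$ and leaves through $R_+$. We regard its endpoints as punctures of these discs.

We say that $(B,L)$ is a \emph{product from $R_-$ to $R_+$} if it is homeomorphic to the product of a punctured disc with an interval, pinched along the boundary of the disc, with ends $R_-$ and $R_+$ and with $L$ as the track of the punctures. It then has a \emph{monodromy} $\mu\colon R_-\to R_+$. This homeomorphism is the identity on the common boundary, and it is well defined up to isotopy relative to that boundary and to the punctures.

Finally, choose an arc $\iota\subset Q\times\{0\}$ from $O_1\times\{0\}$ to $O_2\times\{0\}$, and an arc $o\subset Q\times\{1\}$ from $I_1\times\{1\}$ to $I_2\times\{1\}$. They are properly embedded in $R_-$ and $R_+$ respectively, and their endpoints alternate along the common boundary.

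\begin{lemme}\label{criterion}
The tangle $L$ is elementary if and only if $(B,L)$ is a product from $R_-$ to $R_+$ and $\mu(\iota)$ can be isotoped to meet $o$ exactly once.
\end{lemme}

\begin{proof}
Consider first a crossingless diagram $T$. The arcs $\iota$ and $o$ can be chosen to lie over chords of $Q$ which miss $T$ and cross once. The vertical discs over these chords cut $B$ into four balls, each containing one family of parallel strands. Hence $B$ is a product. Its monodromy $\mu_0$ sends $\iota$ to the rest of the boundary of the vertical disc containing $\iota$. So $\mu_0(\iota)$ meets $o$ once, and the cross $\mu_0(\iota)\cup o$ divides $R_+$ into four quadrants, each containing the ends of one family.

The diagram $bT$ gives a product with monodromy
\begin{equation}\label{monodromy}
\mu=b_O\circ\mu_0\circ b_I .
\end{equation}
Here $b_I$ and $b_O$ are the mapping classes defined by the braids, supported in $(I_1\cup I_2)\times[0,1]$ and in $(O_1\cup O_2)\times[0,1]$ respectively. As $b_I$ fixes $\iota$ and $b_O$ fixes $o$, the arc $\mu(\iota)$ meets $o$ once. By Lemma \ref{normal}, the condition is necessary.

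Conversely, suppose that it holds. Let $T$ be the crossingless diagram whose families have as many arcs as there are punctures in the quadrants of $\mu(\iota)\cup o$. Choose a homeomorphism of punctured discs taking this cross to the cross of $T$, and extend it along the two product structures. We obtain a homeomorphism of $B$ which takes $L$ to the tangle of $T$ and preserves $R_-$, $R_+$, $\iota$ and $o$. Each half of $R_-\setminus\iota$ or of $R_+\setminus o$ is a side face of $B$ together with an unpunctured collar. So we may arrange that the homeomorphism preserves the four side faces and is the identity on the top and the bottom. Its restrictions to the side faces are braids, and Alexander's trick shows that $L$ has a diagram $bT$.
\end{proof}

\begin{remarque}
Suppose that $\partial Q$ is divided into only one incoming and one outgoing interval. We may insert short intervals $I_2$ and $O_2$ without endpoints at a corner. Then $\iota$ and $o$ are parallel to the boundary, and the second condition is automatic. So in this case every product is elementary.
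\end{remarque}

\begin{lemme}\label{unique}
Two elementary diagrams in $Q$ whose tangles are isotopic relative to $\partial B$ are braid-like isotopic relative to $\partial Q$.
\end{lemme}

\begin{proof}
Write them as $bT$ and $b'T'$. The number of strands from $I_i$ to $O_j$ depends only on the tangle, so $T=T'$. After attaching $b'^{-1}$ to both diagrams, we may assume that $b'$ is trivial.

By \eqref{monodromy}, the mapping class
$$\psi=\mu_0\circ b_I\circ\mu_0^{-1}=b_O^{-1}$$
fixes the isotopy classes of both $\mu_0(\iota)$ and $o$. These arcs are in minimal position, so $\psi$ has a representative which fixes their union (this is the Alexander method, see \cite[Section 2.3]{FM}). Hence $\psi$ is a product of braids $c_{ij}$, where $c_{ij}$ involves only the family from $I_i$ to $O_j$.

The braid attached to $I_i$ is therefore the juxtaposition of $c_{i1}$ and $c_{i2}$, and the braid attached to $O_j$ is the juxtaposition of $c_{1j}^{-1}$ and $c_{2j}^{-1}$. After rewriting the four braids in this form, we cancel each $c_{ij}$ against its inverse along its family. All of this uses only braid-like moves.
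\end{proof}

\subsection{Cutting an elementary tangle}

We use the following result of Waldhausen \cite[Proposition 3.1]{Waldhausen}. Let $F$ be a compact orientable surface with non-empty boundary. Then a connected incompressible surface in $F\times[0,1]$ with boundary in $F\times\{1\}$ is isotopic, relative to its boundary, to one which projects homeomorphically into $F$.

\begin{lemme}\label{product}
Let $(B,L)$ be a product from $R_-$ to $R_+$, and let $E$ be a properly embedded monotone disc in $B$.
\begin{enumerate}
\item If $\partial E$ lies in $R_-$ or in $R_+$, then the ball between $E$ and the disc which $\partial E$ bounds there is a product.
\item Suppose that $\partial E$ meets each of $R_-$ and $R_+$ in one arc. Name the two sides of $E$ so that $L$ crosses from $B_0$ to $B_1$, and put $K_\pm=B_1\cap R_\pm$. Then $B_1$ is a product from $K_-\cup E$ to $K_+$, and $B_0$ is a product from $R_-\setminus K_-$ to $E\cup(R_+\setminus K_+)$.
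\end{enumerate}
If $E$ misses $L$, then {\rm(2)} holds for either naming of the sides.
\end{lemme}

\begin{proof}
(1) Say $\partial E\subset R_+$. The exterior of $L$ is $F\times[0,1]$, where $F$ is a disc with holes. The part of $E$ in this exterior is incompressible. Indeed, a compressing disc together with a subdisc of $E$ would form a sphere meeting $L$ in at least one point, and always with the same sign.

Slide the meridian boundary curves of this surface along $\partial F\times[0,1]$ into $F\times\{1\}$. By Waldhausen's result, the surface is parallel to a subsurface of $F\times\{1\}$. That subsurface is bounded by $\partial E$ and by curves parallel to holes, which is the assertion. If $E$ misses $L$, then $\partial E$ is null-homotopic in $F$, and the assertion follows from the irreducibility of $F\times[0,1]$.

(2) Push the disc $K_-\cup E$ slightly into $B_1$, so that its boundary lies in $K_+$ and is parallel to $\partial K_+$. Every strand which meets this disc enters $B_1$ there, so the disc is monotone. Now apply (1). The argument for $B_0$ is symmetric.
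\end{proof}

In case (2), stacking the product structures of $B_0$ and $B_1$ gives a product structure on $B$. For the resulting monodromy we have $\mu(K_-)\subset K_+$. The upper ends of $B_1$ and $B_0$ are thereby identified with the subdiscs
\begin{equation}\label{ends}
S_1=K_+\qquad\text{and}\qquad S_0=R_+\setminus\mu(K_-)
\end{equation}
of $R_+$. Under these identifications, the monodromies of $B_1$ and $B_0$ agree with $\mu$ on $K_-$ and on $R_-\setminus K_-$ respectively.

\begin{prop}\label{cut}
Let $L\subset Q\times[0,1]$ be an elementary tangle, and let $\alpha$ be a chord of $Q$ such that $E=\alpha\times[0,1]$ is monotone. Then $E$ cuts $L$ into two elementary tangles.
\end{prop}

\begin{proof}
We may assume that no end of $\alpha$ is a corner. The curve $\partial E$ meets each of $R_-$ and $R_+$ in one arc, so Lemma \ref{product}(2) applies. We count $E$ as an incoming face of $B_1$ and as an outgoing face of $B_0$. The product structures given by the lemma then run from the bottom and the incoming faces to the top and the outgoing faces, as Lemma \ref{criterion} requires.

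We first check that one piece has two intervals and the other has four. We also locate the arcs $\iota'$ and $o'$ which play the roles of $\iota$ and $o$ for the second piece. There are three cases.

\smallskip
\emph{The ends of $\alpha$ lie in the same interval.} One piece has only two side faces, namely $E$ and a part of that interval. One of these faces is incoming and the other is outgoing. This is forced if $E$ meets $L$, and otherwise we name the sides so that it holds. In the other piece, $\alpha$ merges with the interval containing its ends. We choose $\iota$ and $o$ inside this piece, and take $\iota'=\iota$ and $o'=o$.

\smallskip
\emph{The ends of $\alpha$ lie in adjacent intervals.} In each piece, $\alpha$ lies between an incoming and an outgoing interval, so it merges with one of them. The piece containing a single corner has two intervals and the other piece has four. Again we choose $\iota$ and $o$ inside the latter, and take $\iota'=\iota$ and $o'=o$.

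\smallskip
\emph{The ends of $\alpha$ lie in opposite intervals.} Suppose that these are $I_1$ and $I_2$. In $B_1$, the chord $\alpha$ merges with both of its neighbours, so $B_1$ has two intervals. In $B_0$, it is a second outgoing interval. We choose for $o$ a copy of $\alpha\times\{1\}$ pushed into $B_0$, and we choose $\iota$ to meet $\alpha\times\{0\}$ once. Then $o'=o$ and $\iota'=\iota\cap B_0$. If the ends lie in $O_1$ and $O_2$, the situation is symmetric: the piece with four intervals is $B_1$, and $\iota'=\iota$ and $o'=o\cap B_1$.

\smallskip
The piece with two intervals is a product, so it is elementary by the remark after Lemma \ref{criterion}. For the piece with four intervals, let $S\subset R_+$ be its upper end, as in \eqref{ends}. In every case, one of the arcs $\mu(\iota)$ and $o$ lies in $S$, and the other meets $S$ in a single arc. Their intersections with $S$ are $\mu(\iota')$ and $o'$.

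Since $L$ is elementary, the minimal intersection number of $\mu(\iota)$ and $o$ is one. If they meet more than once, they form an unpunctured bigon \cite[Section 1.2]{FM}. Both sides of this bigon lie in the disc $S$, so the bigon lies in $S$ and can be removed by an isotopy of $S$. Repeating this, we make $\mu(\iota')$ and $o'$ meet once. By Lemma \ref{criterion}, the piece is elementary.
\end{proof}

\subsection{The common refinement}

\begin{lemme}\label{compare}
Let $D$ and $\A$ be as in Lemma \ref{walls}. Let $D''$ be a diagram for which the arcs of $\A$ are monotone, and which is elementary in each complementary disc. Suppose that a homeomorphism of $\Sigma\times[0,1]$ is the identity on the boundary, preserves each wall, and takes $L(D)$ to $L(D'')$. Then $D$ and $D''$ are braid-like isotopic.
\end{lemme}

\begin{proof}
After an isotopy of $\Sigma$, the two diagrams meet $\A$ in the same points. Apply Alexander's trick first to the walls and then to the cells. It shows that the homeomorphism is isotopic to the identity through homeomorphisms which preserve the walls.

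During this isotopy, the points of the link on the wall $\alpha\times[0,1]$ trace out a braid $c_\alpha$. Since $\alpha$ is monotone, we can insert $c_\alpha$ on one side of $\alpha$ and its inverse on the other side by braid-like moves on $D$. The new diagram is still elementary in each disc. With the appropriate choice of sides, its tangle in each cell is isotopic, relative to the boundary, to that of $D''$. Now apply Lemma \ref{unique} in each disc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Let $D$ and $D'$ be taut diagrams of isotopic links, and choose systems $\A$ and $\A'$ for them by Lemma \ref{walls}. After applying an isotopy of $\Sigma$ to $D'$ and $\A'$, we may assume that the two systems have distinct endpoints, are transverse, and form no bigon. Put $L=L(D)$ and $V=\A\times[0,1]$.

There is a homeomorphism $g$ of $\Sigma\times[0,1]$, equal to the identity on the boundary, such that $g(L(D'))=L$. The discs of
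$$W=g(\A'\times[0,1])$$
are monotone for $L$, and they have the same boundary as $\A'\times[0,1]$. Choose $g$ so that $W$ is transverse to $V$, the intersection $W\cap V$ misses $L$, and $W\cap V$ has as few components as possible.

\smallskip
\emph{Step 1: $W\cap V$ contains no circle.} Otherwise, take a circle which is innermost on $W$. It bounds a monotone disc $E\subset W$ lying in a cell, and $\partial E$ lies in a wall. The cell is a product by Lemma \ref{criterion}, and the wall is contained in its $R_-$ or its $R_+$. By Lemma \ref{product}(1), $E$ is parallel to a disc in the wall, through a region in which the strands of $L$ are product lines. Pushing this region across the wall, by an isotopy which preserves $L$, reduces the number of components of $W\cap V$. This is a contradiction.

\smallskip
\emph{Step 2: $W$ can be made vertical.} In the universal cover of $\Sigma$, a lift of an arc of $\A$ meets a lift of an arc of $\A'$ at most once. Hence each arc of $W\cap V$ joins $(x,0)$ to $(x,1)$ for some $x\in\A\cap\A'$. Straighten these arcs by a homeomorphism of the walls. The discs of $W$ in each cell then have vertical boundary, so they can be straightened as well. We obtain a homeomorphism $k$ which is the identity on the boundary of $\Sigma\times[0,1]$, preserves each wall of $V$, and satisfies $k(W)=\A'\times[0,1]$.

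Put $L''=k(L)$. The walls of both systems are monotone for $L''$. In each cell of $\A$, the tangle of $L''$ differs from that of $L$ only by braids along the walls, so it is elementary.

\smallskip
\emph{Step 3: $L''$ has a diagram adapted to both systems.} The arcs of $\A'$ meet each disc of $\Sigma\setminus\A$ in disjoint chords. Apply Proposition \ref{cut} to these chords one after another. It shows that $L''$ is elementary over every component of $\Sigma\setminus(\A\cup\A')$.

Move the points of $L''$ on the walls to the middle level, and choose an elementary diagram in each of these components. This changes $L''$ by an isotopy which preserves both systems of walls, and we absorb this isotopy into $k$. The chosen diagrams fit together into a diagram $D''$ of $L''$, for which all arcs of $\A$ and $\A'$ are monotone.

We claim that $D''$ is elementary in each disc $Q$ of $\Sigma\setminus\A$. The condition on endpoints holds because it holds for $D$. A closed Seifert circle in $Q$ cannot be disjoint from $\A'$, by the choice of the small diagrams. So it would cross some chord of $\A'\cap Q$. It would then cross that chord in both directions, which is impossible since the chord is monotone. This proves the claim. The same argument shows that $D''$ is elementary in each disc of $\Sigma\setminus\A'$.

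\smallskip
Now $k$ preserves the walls of $\A$ and takes $L(D)$ to $L(D'')$, while $k\circ g$ preserves the walls of $\A'$ and takes $L(D')$ to $L(D'')$. By Lemma \ref{compare}, both $D$ and $D'$ are braid-like isotopic to $D''$.
\end{proof}

\section{Proof of theorem \ref{Th1} and of its consequences}

\begin{proof}[Proof of Theorem \ref{Th1}]
An extremal region is a face of the diagram. Moving a point of $P(D)$ inside its region therefore changes $\Gamma(D)$ by an isotopy, so $\Gamma(D)$ is well defined.

A braid-like move takes place in a disc which the Seifert circles cross as parallel arcs, both before and after the move. Thus the move preserves the regions, and no region is contained in the disc. We can choose $P(D)$ outside the disc. The move is then an isotopy of the link in the complement of the axis, so braid-like isotopic diagrams have isotopic graphs.

Conversely, suppose that $\Gamma(D)$ and $\Gamma(D')$ are isotopic. Let $\Sigma$ and $\Sigma'$ be the complements in $S^2$ of small open discs around $P(D)$ and $P(D')$. The exteriors of the two axes are $\Sigma\times[0,1]$ and $\Sigma'\times[0,1]$. The isotopy gives an orientation-preserving homeomorphism between them which takes top to top, bottom to bottom, and $L(D)$ to $L(D')$.

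Such a homeomorphism is isotopic to $f\times\mathrm{id}$ for some homeomorphism $f\colon\Sigma\to\Sigma'$ \cite[Lemma 3.5]{Waldhausen}. The map $f$ preserves the orientation and the boundary component around $\infty$. It therefore extends to a homeomorphism of the plane which is isotopic to the identity, and so $f(D)$ and $D$ are related by an isotopy of the plane.

The diagrams $f(D)$ and $D'$ are taut on $\Sigma'$, because each of their extremal regions contains a point of $P(D')$. They represent isotopic links in $\Sigma'\times[0,1]$. By Theorem \ref{Th2}, they are braid-like isotopic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{decide}]
Friedl, Munser, Quintanilha and Santos Rego \cite{FMQS} give an algorithm which decides whether two piecewise linear spatial graphs, with coloured vertices and with coloured and oriented edges, are related by an orientation-preserving homeomorphism of $S^3$. Every such homeomorphism is isotopic to the identity.

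A piecewise linear model of $\Gamma(D)$ is easily constructed from $D$. Put one vertex on each component of the link, and orient the edges of the axis upwards. Use colours to distinguish the link, the axis and the edge through $\infty$. Then apply their algorithm and Theorem \ref{Th1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tait}]
Braid-like moves preserve the writhe and the isotopy class of the oriented Seifert circles. If $\Sigma\subset\R^2$, a braid-like isotopy on $\Sigma$ is also one in the plane. Now apply Theorem \ref{Th2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
The closure of $\sigma_1^{\varepsilon_1}\sigma_2^{\varepsilon_2}\sigma_3^{\varepsilon_3}$, with $\varepsilon_i=\pm1$, is a trivial knot. It has four concentric Seifert circles and writhe $w=\varepsilon_1+\varepsilon_2+\varepsilon_3$.

For a closed braid, $\langle\,.\,\rangle_{br}$ is the Kauffman state sum in the annulus \cite{AF,HP}. Each contractible circle contributes $d=-A^2-A^{-2}$, and the essential circles are recorded as a configuration. The $i$th crossing has weight $A^{\varepsilon_i}$ when it is smoothed along the orientation, and weight $A^{-\varepsilon_i}$ otherwise.

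Exactly two states have no essential circle. In the first, only the middle crossing is smoothed along the orientation, and there are two circles. In the second, no crossing is smoothed along the orientation, and there is one circle. So the coefficient of the empty configuration is
$$A^{\varepsilon_2-\varepsilon_1-\varepsilon_3}\,d^2+A^{-w}\,d .$$
Both braids of the proposition have $w=1$. The first term is $A\,d^2$ for the first braid and $A^{-3}d^2$ for the second.
\end{proof}

\end{document}
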